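# Exact Regge-like mass relation for excited singly heavy mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact Regge-like mass relation for singly heavy mesons in the classical QCD string (flux tube) picture. It holds for arbitrary quark masses and for every planar motion, including those in which the string bends and vibrates with large amplitude. We show that the string with massive ends has infinitely many commuting action variables, and that they determine the meson mass. The relation reads $(M-M_Q)^2=\pi T(L+2n)+m_q^2+R_Q+R_q$. Here $n$ is an integer combination of the actions, and the recoil and light-mass terms $R_Q$, $R_q$ are explicit, non-negative and bounded. In the heavy-light limit the ratio of radial to orbital slopes is therefore 2, in place of the value $\pi/2$ proposed by Jia and Dong. The relation is tested against the known radial and rotating motions.

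## I. Introduction

Experiments at hadron colliders have found charmed and bottom mesons well above the ground states, such as the $D_J(3000)$ and the $B_J(5970)$ [1]. Several are candidates for radial excitations. Their assignment calls for a mass formula in both the orbital angular momentum $L$ and the radial quantum number $n$.

Once the heavy quark mass $M_Q$ is subtracted, the orbital excitations lie on nearly linear trajectories [2]. Jia and Dong [3] extended this pattern to

$$(M-M_Q+\mu_0)^2=\pi T\left(L+\frac{\pi}{2}n\right)+a_0, \tag{1}$$

with flavor-dependent constants. They fitted it to spin-averaged masses and supported it by a WKB argument for a string of tension $T$. This leaves open what the string itself predicts when both quark masses are finite and the motion is unrestricted.

The string with massive ends goes back to Chodos and Thorn [4]. Its boundary conditions are nonlinear, and its spectrum has been obtained near rigid rotation, for special solutions, or with the string held straight. The purpose of this work is to remove these restrictions for planar motions.

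We build on several existing ideas. Path-ordered exponentials give the conserved charges of the closed string [5]. Open systems require reflection matrices [6], which can be dynamical [7]. The identity that we use at a massive end is a Lorentzian, null-curve version of the conjugation of monodromies under the bicycle correspondence [8]. The quasimomentum and its gap integrals come from periodic spectral theory [9] and its application to strings in AdS [10]. To our knowledge, their application to massive ends and the three theorems below are new.

Section II states the mass relation and Section III tests it. Section IV derives it, and Section V summarizes. The canonical structure is treated in Appendix A.

## II. Regge-like mass relation for orbital and radial excitations

The model is

$$S=-T\,\mathrm{Area}-m_1\int ds_1-m_2\int ds_2,\qquad m_1=M_Q>0,\quad m_2=m_q\ge0. \tag{2}$$

We consider motion in a plane, with signature $(+,-,-)$. In the orthonormal gauge on the strip $0\le\sigma\le\pi$ [11],

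$$TX=A(\tau+\sigma)+B(\tau-\sigma),$$

where $A'$ and $B'$ are bounded, and are future-directed null vectors or zero. The quark momenta obey

$$\dot p_1=A'(\tau)-B'(\tau),\qquad \dot p_2=B'(\tau-\pi)-A'(\tau+\pi). \tag{3}$$

Here $p_i^2=m_i^2$, and $p_i$ is parallel to $A'+B'$ at the corresponding end. For $m_q=0$ we set $p_2=0$.

Let $M$ be the invariant mass. Orient the plane so that the rest-frame angular momentum is $L\ge0$, and write

$$\bar\Lambda=M-M_Q,\qquad E=M-M_Q-m_q .$$

To a vector $a$ associate the matrix

$$\hat a=\begin{pmatrix} ia^0&a^1+ia^2\\ a^1-ia^2&-ia^0\end{pmatrix},\qquad \hat a\hat b+\hat b\hat a=-2a\cdot b .$$

Let $W_A$ be the transfer matrix of $\psi'=\lambda\hat A'\psi$ from $\tau$ to $\tau+\pi$. Let $W_B$ be that of $\psi'=\lambda\hat B'\psi$ from $\tau-\pi$ to $\tau$. Our basic object is the monodromy

$$\mathcal T(\lambda)=W_BK_2W_AK_1,\qquad K_i=1+\lambda\hat p_i . \tag{4}$$

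Its half-trace $\Delta(\lambda)$ is entire and real on the real axis. Its determinant is $D(\lambda)=\prod_i(1+m_i^2\lambda^2)$. For real $x\neq0$ define

$$\varepsilon(x)=\frac1\pi\,\mathrm{arccosh}\frac{|\Delta(1/x)|}{\sqrt{D(1/x)}} \tag{5}$$

where the ratio exceeds 1, and put $\varepsilon=0$ elsewhere.

Count the zeros of $\Delta(1/x)$ inward from $x=\pm\infty$. The *cut* $C_{\pm j}$ is the set where $\varepsilon>0$ between the $j$th zero and the next one, or between the $j$th zero and $x=0$ if there is no next one. A cut may be empty. Put

$$I_k=\frac1T\int_{C_k}|x|\,\varepsilon(x)\,dx\ \ge0,\qquad k=\pm1,\pm2,\dots \tag{6}$$

**Theorem 1 (action variables).** *The quantities $\Delta(\lambda)$ are conserved and Poisson commute, and*

$$L=\sum_{j\ge1}(I_j-I_{-j}). \tag{7}$$

*If $C_k$ is non-empty and does not reach $x=0$, then $I_k$ generates a flow of period $2\pi$, and $\oint p\,dq=2\pi I_k$ along its orbits.*

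At most one cut on each side reaches $x=0$. If only one does, Eq. (7) expresses its action as an integer combination of $L$ and the other actions. Two such cuts occur only when $\Delta$ is a polynomial; an example is treated in Section III. Theorems 2 and 3 hold in all cases.

The Bohr–Sommerfeld rule makes the actions integers, up to constant shifts. We define the radial number by

$$n=\sum_{j\ge1}j\,(I_{-j}+I_{j+1}),\qquad\text{so that}\qquad L+2n=\sum_k(2|k|-1)I_k . \tag{8}$$

When only $C_{\pm1}$ are present, $n=I_{-1}$. The other terms count the higher vibrations of the string.

**Theorem 2 (mass relation).** *Every planar motion satisfies*

$$(M-M_Q)^2=\pi T(L+2n)+m_q^2+R_Q+R_q, \tag{9}$$

*where*

$$R_Q=2\int\varepsilon\,|x|\arctan\frac{|x|}{M_Q}\,dx,\qquad R_q=2\int\varepsilon\left(m_q-|x|\arctan\frac{m_q}{|x|}\right)dx .$$

*These terms obey*

$$0\le R_Q\le\frac{4\bar\Lambda\,T(L+2n)}{\pi M_Q},\qquad 0\le R_q\le2m_qE . \tag{10}$$

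*Consequently, for $\bar\Lambda>0$,*

$$1-\frac{2m_q}{\bar\Lambda}-\frac{4\bar\Lambda}{\pi^2M_Q}\ \le\ \frac{\pi T(L+2n)}{(M-M_Q)^2}\ \le\ 1-\frac{m_q^2}{\bar\Lambda^2}. \tag{11}$$

The density $\varepsilon$, and hence each correction term, is fixed by the actions. To state this, let

$$\vartheta(x)=\sum_i\arctan\frac{m_i}{x}+g(x),\qquad g(x)=\mathrm{PV}\!\int\frac{\varepsilon(y)\,dy}{x-y}. \tag{12}$$

Call a density $\varepsilon\ge0$ *admissible* if:

- it is integrable, has bounded support, and is locally Hölder continuous for $x\ne0$;
- $\vartheta$ is non-increasing on each half-axis;
- $\vartheta$ is a multiple of $\pi$ wherever $\varepsilon>0$.

For such a density, let $C_k$ be the set where $\varepsilon>0$ and $\vartheta=k\pi$. Define $I_k$ by Eq. (6), and put $E=\int\varepsilon\,dx$.

**Theorem 3 (the actions determine the mass).** *The density of every planar motion is admissible, and the two definitions of $C_k$ and of $E$ agree. Let $\varepsilon$ and $\tilde\varepsilon$ be admissible for the same $T$, $M_Q$ and $m_q$. Suppose that, for both signs and all $k\ge1$,*

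$$\sum_{j\ge k}I_{\pm j}\ \ge\ \sum_{j\ge k}\tilde I_{\pm j}. \tag{13}$$

*Then either $\varepsilon=\tilde\varepsilon$ or $E>\tilde E$. In particular, motions with equal actions have equal masses.*

Table I compares these results with earlier work on the same model.

**Table I.** Results on the spectrum of the string with quarks at its ends.

| Refs. | Motions | Masses | Result |
|---|---|---|---|
| [4,12] | Rigid rotation | Any | Leading trajectory |
| [13] | String held straight | $M_Q=\infty$, $m_q=0$ | $L+2n$, asymptotically for $n\gg L$ |
| [11,14] | Small oscillations about rigid rotation | Finite | Normal modes and quantum intercepts |
| [15] | End trajectories with periodic torsion | Finite | Special solutions and their integrals |
| [3] | WKB with a modified potential | $M_Q\to\infty$, $m_q\to0$ | $L+\pi n/2$ |
| This work | All planar motions | Any | Eq. (9), with $M$ fixed by the actions |

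Relation (9) has three features.

(i) It involves no expansion in the quark masses or in the amplitude of the motion.

(ii) For $M_Q\to\infty$ and $m_q=0$ it reduces to the familiar spectrum of half-integer modes of a string with one fixed and one free end. Equation (11) bounds the departure from this limit for all states at once.

(iii) The constant intercept of Eq. (1) is replaced by state-dependent terms of definite sign.

## III. Tests of the mass relation

### A. Straight radial motion

Let the quarks oscillate along a line, with $m_q>0$. When they pass each other, with momentum $p$ and energies $E_i=\sqrt{p^2+m_i^2}$, the string has zero length and $\mathcal T=K_2K_1$. Therefore

$$\Delta=1-\lambda^2p_1\cdot p_2,\qquad \Delta^2-D=M^2\lambda^2(p^2\lambda^2-1).$$

Only $C_{\pm1}$ are present, and for $|x|<p$,

$$\pi\varepsilon(x)=\sum_i\mathrm{artanh}\frac{\sqrt{p^2-x^2}}{E_i}.$$

Equations (6)–(8) give $L=0$ and

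$$n=\frac1{2\pi T}\sum_i\left(pE_i-m_i^2\,\mathrm{arsinh}\frac p{m_i}\right). \tag{14}$$

On the other hand, this motion has $M=\sum_i\sqrt{p_r^2+m_i^2}+Tr$. Its ordinary radial action is

$$\frac1{2\pi}\oint p_r\,dr=\frac1{\pi T}\int_0^p\Big(M-\sum_i\sqrt{p_r^2+m_i^2}\Big)dp_r ,$$

which equals Eq. (14). Thus our $n$ is the usual radial number for any masses. For $M_Q\to\infty$ and $m_q\to0$ it gives $\bar\Lambda^2=2\pi Tn$.

### B. Rigid rotation

Let the string rotate with angular velocity $\omega$ and end velocities $\sin\beta_i$, where $T\cos^2\beta_i=m_i\omega\sin\beta_i$. Then [4,12]

$$M=\frac T\omega\sum_i(\beta_i+\cot\beta_i),\qquad L=\frac T{2\omega^2}\sum_i(\beta_i+\sin\beta_i\cos\beta_i). \tag{15}$$

For $m_q=0$ one has $\beta_2=\pi/2$. Expansion in $\beta_1\simeq2\bar\Lambda/(\pi M_Q)$ gives

$$\frac{\pi TL}{\bar\Lambda^2}=1-\frac{4\bar\Lambda}{\pi^2M_Q}+O\!\left(\frac{\bar\Lambda^2}{M_Q^2}\right). \tag{16}$$

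To find the cuts, use the rotation angle as worldsheet time, so that $B'^0=T/2\omega$. The motion is stationary, so $\dot{\mathcal T}=[\hat e_0/2,\mathcal T]$, where $e_0=(1,0,0)$. By Eq. (18) below, $\mathcal T$ then commutes with $Z=\lambda\hat B'-\hat e_0/2$. Hence $\mathcal T=\Delta+f(\lambda)Z$ with $f$ real on the real axis, and

$$\Delta^2-D=\tfrac14f^2\,(2T\lambda/\omega-1).$$

There is a single cut, $0<x<2T/\omega$. Its label $k$ is independent of the parameters by continuity, and $n=(k-1)L$. Equations (11) and (16) force $k=1$.

Rigid rotation therefore has $n=0$, and it saturates the left side of Eq. (11) to first order. The constant $4/\pi^2$ is optimal.

We close this section with three remarks.

(1) At any masses, $(M-M_Q)^2\ge2\pi Tn$. Equation (1) violates this bound at large $n$ and fixed $L$, so it does not follow from the action (2).

(2) The discrepancy has two sources in Ref. [3]. The radial motion is assigned the energy $\pi Tr/2$ of a string whose end rotates at the speed of light, instead of $Tr$. The quantization condition also assigns half the usual action to each radial quantum. Together these turn 2 into $\pi/2$.

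(3) Equation (1) may still be a useful fit to the observed low-lying states. These are sensitive to short-distance forces and quantum effects that are absent from our treatment.

## IV. The QCD string (flux tube) picture

### A. Conservation of the monodromy

Since $\hat A'^2=\hat B'^2=0$,

$$\hat A'(\hat A'+\hat B')=(\hat A'+\hat B')\hat B' .$$

As $p_1$ is parallel to $A'+B'$, this gives $\hat A'\hat p_1=\hat p_1\hat B'$ at the heavy end. Likewise $\hat B'\hat p_2=\hat p_2\hat A'$ at the light end. With Eq. (3),

$$\dot K_1=\lambda(\hat A'K_1-K_1\hat B'),\qquad \dot K_2=\lambda(\hat B'K_2-K_2\hat A'). \tag{17}$$

The transfer matrices satisfy

$$\dot W_A=\lambda\hat A'(\tau+\pi)W_A-\lambda W_A\hat A'(\tau),\qquad \dot W_B=\lambda\hat B'(\tau)W_B-\lambda W_B\hat B'(\tau-\pi).$$

In the derivative of Eq. (4), all terms but the outermost cancel:

$$\dot{\mathcal T}=\lambda[\hat B'(\tau),\mathcal T]. \tag{18}$$

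So $\Delta$ is conserved. With $\hat a=i\gamma\cdot a$ built from Dirac matrices, the same proof works in any spacetime dimension.

It is useful to combine the data at time $\tau$ into one contour $Y(s)$. Let subscripts 1 and 2 denote values at the two ends, and fix the additive constants in $A$ and $B$ by $p_1=A_1-B_1$. Then $p_2=B_2+P-A_2$, where $P$ is the total momentum. The contour is

$$B_1\ \xrightarrow{\ \text{chord }p_1\ }\ A_1\ \xrightarrow{\ \text{arc }A\ }\ A_2\ \xrightarrow{\ \text{chord }p_2\ }\ B_2+P\ \xrightarrow{\ \text{arc }B+P\ }\ B_1+P .$$

In the rest frame its spatial projection is closed. Using $\partial_\sigma(B\times A)=A\times B'+B\times A'$ in the Noether charge, we find

$$TL=\int(A\times A'+B\times B')\,d\sigma+B_1\times A_1+A_2\times B_2=\oint Y\times dY . \tag{19}$$

### B. The quasimomentum

Let $q(\psi)=|\psi_1|^2-|\psi_2|^2$, which is Lorentz invariant, and take $\mathrm{Im}\,\lambda>0$. Along an arc,

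$$q'=-2\,\mathrm{Im}\lambda\;\psi^\dagger H\psi\le0,$$

because $H=-i\sigma_3\hat Y'$ is Hermitian, with non-negative trace and $\det H=Y'^2=0$.

In the rest frame of $p_i$ we have $K_i=\mathrm{diag}(1+i\lambda m_i,\,1-i\lambda m_i)$. Hence

$$q(K_i\psi)\le|1-i\lambda m_i|^2\,q(\psi).$$

Moreover $q(K_1\psi)<0$ for every nonzero $\psi$ with $q(\psi)\le0$.

Thus $\mathcal T$ maps the closed disc $|\psi_1/\psi_2|\le1$ into its interior, and has an eigenvector with $q<0$. The corresponding eigenvalue $\nu$ obeys $|\nu|\ge\prod_i|1-i\lambda m_i|$. The other eigenvalue, $D/\nu$, has strictly smaller modulus. So $\nu$ is analytic, and $\Delta$ has no zeros off the real axis. Write

$$\nu=e^{-iG}\prod_i(1-i\lambda m_i),\qquad \theta=G+\sum_i\arctan(m_i\lambda),\qquad \Delta=\sqrt D\cos\theta, \tag{20}$$

with $G(0)=0$. Then $G$ is analytic in the upper half-plane and $\mathrm{Im}\,G\ge0$. It extends continuously to the real axis, since $\nu$ is a root of $\nu^2-2\Delta\nu+D=0$.

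On the real axis, points with $\Delta^2=D$ are isolated, and they separate two kinds of interval:

- Where $\Delta^2<D$ (bands), $G$ is real. Then $G'\ge0$, because $\mathrm{Im}\,G\ge0$ just above the axis.
- Where $\Delta^2>D$ (gaps), $\mathrm{Re}\,\theta$ is a constant multiple of $\pi$ and $\mathrm{Im}\,G=\pi\varepsilon(1/\lambda)$.

Hence $\mathrm{Re}\,\theta$ is non-decreasing in $\lambda$. The zeros of $\Delta$ lie at half-odd multiples of $\pi$, so $\mathrm{Re}\,\theta=k\pi$ on $C_k$.

For small $\lambda$ we have $K_i/\sqrt{\det K_i}=e^{\lambda\hat p_i}+O(\lambda^3)$. Therefore

$$\log\frac{\mathcal T}{\sqrt D}=\lambda\hat P+\frac{\lambda^2}2\int_{s>s'}[\hat Y'(s),\hat Y'(s')]\,ds\,ds'+O(\lambda^3).$$

In the rest frame, the diagonal part of the second term is $\lambda^2\hat e_0\oint Y\times dY$. The off-diagonal part affects the eigenvalues only at order $\lambda^3$. By Eq. (19),

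$$\theta=M\lambda+TL\,\lambda^2+O(\lambda^3). \tag{21}$$

In particular, $\varepsilon$ has bounded support.

For large $\lambda$ we use the Krein–de Branges formula [16]. It states that the transfer matrix of a real $2\times2$ canonical system with integrable Hamiltonian $H\ge0$ has exponential type $\int\sqrt{\det H}\,ds$. Our arcs take this form after a constant change of basis, and $\det H=0$. So $\mathcal T$ has type zero.

It follows that the Herglotz representation of $G$ has no term linear in $\lambda$. Its measure is given by the continuous boundary value of $\mathrm{Im}\,G$. In the variable $x=1/\lambda$, with $G(0)=0$, the representation reads

$$G=\int\frac{\varepsilon(y)\,dy}{x-y},\qquad \int\varepsilon\,dy<\infty . \tag{22}$$

Comparison with Eq. (21) gives

$$E=\int\varepsilon\,dx,\qquad TL=\int x\,\varepsilon\,dx .$$

The second formula is Eq. (7). The density (5) is locally Hölder continuous for $x\neq0$, so $\mathrm{Re}\,\theta=\vartheta(x)$ on the real axis. This proves the first assertion of Theorem 3.

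If two cuts reach $x=0$, then $\Delta$ has finitely many zeros. Being of type zero, it is then a polynomial, as stated in Section II.

### C. Derivation of the mass relation

On $C_k$, Eq. (12) gives

$$\mathrm{sgn}(x)\,g(x)=\left(|k|-\tfrac12\right)\pi+\arctan\frac{|x|}{M_Q}-\arctan\frac{m_q}{|x|}\ >0 . \tag{23}$$

For $w(x)=x$ or $w(x)=x|x|$ we have

$$\int w\,\varepsilon\,g\,dx=\frac12\iint\varepsilon(x)\varepsilon(y)\,\frac{w(x)-w(y)}{x-y}\,dx\,dy . \tag{24}$$

To justify this, first replace $w$ by $\mathrm{sgn}(w)\max(|w|-\eta,0)$, which vanishes near $x=0$. The principal value then converges uniformly on the relevant set, and Eq. (24) follows by symmetrizing in $x$ and $y$. Now let $\eta\to0$. The left side converges monotonically by Eq. (23), and the right side converges by domination.

Take $w=x$. The right side of Eq. (24) is $E^2/2$. Using Eqs. (6), (8) and (23) on the left side,

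$$E^2=\pi T(L+2n)+2\int\varepsilon\,|x|\left(\arctan\frac{|x|}{M_Q}-\arctan\frac{m_q}{|x|}\right)dx .$$

In particular, $n$ is finite. Adding $m_q^2+2m_qE$ to both sides, with $E=\int\varepsilon\,dx$, gives Eq. (9). The bounds on $R_q$ follow from $0\le|x|\arctan(m_q/|x|)\le m_q$.

Next take $w=x|x|$. Its difference quotient is at most $|x|+|y|$, and Eq. (23) gives $|g|\ge\pi/2-m_q/|x|$ on the cuts. Therefore

$$\frac\pi2\int x^2\varepsilon\,dx\le(E+m_q)\int|x|\,\varepsilon\,dx=\bar\Lambda\,T\sum_kI_k\le\bar\Lambda\,T(L+2n).$$

Since $0\le R_Q\le(2/M_Q)\int x^2\varepsilon\,dx$, this proves Eq. (10).

Finally, Eq. (11) follows from Eqs. (9) and (10), using $\pi T(L+2n)\le\bar\Lambda^2$ and $m_q^2+2m_qE\le2m_q\bar\Lambda$. This proves Theorem 2. ∎

### D. Uniqueness of the mass

For an admissible density, $\vartheta$ has the sign of $x$, and $|\vartheta|$ does not decrease as $x$ moves toward zero. Define

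$$h(x)=\frac1T\int_0^x y\,\varepsilon(y)\,dy\ \ge0 .$$

This is the action carried by the interval between $0$ and $x$. Summing over cuts on the same side as $x$, we have

$$\sum_{|k|\pi>|\vartheta(x)|}I_k\ \le\ h(x)\ \le\sum_{|k|\pi\ge|\vartheta(x)|}I_k . \tag{25}$$

Exchanging the order of integration and integrating by parts give, respectively,

$$E=T\int\frac{h(x)}{x^2}\,dx,\qquad x\,g(x)=E-T\,\mathrm{PV}\!\int\frac{h(y)-h(x)}{(y-x)^2}\,dy . \tag{26}$$

Assume Eq. (13), and suppose that $E\le\tilde E$ while $f=h-\tilde h$ is not identically zero. By the first formula in Eq. (26), $f$ is negative somewhere. It is continuous and vanishes at $x=0$. For large $|x|$ it is constant on each side, and non-negative by Eq. (13) with $k=1$. So it has a negative minimum at some $x_*\ne0$.

At this point the second formula gives

$$x_*\,(g-\tilde g)(x_*)=E-\tilde E-T\int\frac{f(y)-f(x_*)}{(y-x_*)^2}\,dy<0 .$$

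Thus $|\vartheta(x_*)|<|\tilde\vartheta(x_*)|$. Equations (13) and (25) now yield

$$h(x_*)\ge\sum_{|k|\pi>|\vartheta(x_*)|}I_k\ \ge\sum_{|k|\pi>|\vartheta(x_*)|}\tilde I_k\ \ge\sum_{|k|\pi\ge|\tilde\vartheta(x_*)|}\tilde I_k\ \ge\tilde h(x_*).$$

This contradicts $f(x_*)<0$. Hence either $E>\tilde E$, or $h=\tilde h$ and so $\varepsilon=\tilde\varepsilon$. If the actions are equal, Eq. (13) holds in both directions, and the densities must coincide. This proves Theorem 3. ∎

## V. Summary and discussions

We have obtained the mass of an arbitrary planar motion of the string with massive ends in terms of its conserved actions. The mass follows from the unique admissible solution of the equations $\vartheta=k\pi$ on $C_k$ with the normalizations (6), and it obeys the exact relation (9).

For $m_q\ll M-M_Q\ll M_Q$, all such motions lie on the trajectories $(M-M_Q)^2=\pi T(L+2n)$, with the error bounded by Eq. (11). Theorem 3 also orders the levels at any masses: adding a quantum, or moving one from $C_{\pm j}$ to $C_{\pm(j+1)}$, raises the mass.

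The results are classical. They do not include zero-point energies, spin forces or the Coulomb interaction, and we have not refitted the data. We have shown that a sequence of actions determines at most one mass, but not that every sequence is realized by a motion. The conservation law (18) holds for non-planar motions too, and extending the mass relation to them is the natural next step.

## Appendix A

Here we complete the proof of Theorem 1.

**Canonical structure.** On the Cauchy data, the canonical one-form is

$$\Theta=-p_1\cdot dX_1-p_2\cdot dX_2-\int T\dot X\cdot dX\,d\sigma .$$

Let $\simeq$ denote equality up to exact forms, and parametrize the chords linearly. Then

$$-T\Theta\simeq\int Y'\cdot dY\,ds+P\cdot dB_1 . \tag{A1}$$

To check this, note that $\int(A'\cdot dB+B'\cdot dA)\,d\sigma\simeq A_2\cdot dB_2-A_1\cdot dB_1$, and that a chord from $y_0$ to $y_1$ contributes $\simeq y_1\cdot dy_0$. Both sides of Eq. (A1) then reduce to

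$$\int(A'\cdot dA+B'\cdot dB)\,d\sigma+A_1\cdot dB_1+B_2\cdot dA_2+P\cdot d(A_2+B_2).$$

Let $\xi(s)$ be a variation of $Y$ that leaves $P$ fixed, and let $\delta$ be any variation. Integration by parts in Eq. (A1) gives

$$d\Theta(\delta,\xi)=-\frac2T\int\xi\cdot\delta Y'\,ds . \tag{A2}$$

The flow $\xi$ generated by a function $F$ is defined by $d\Theta(\delta,\xi)=\delta F$.

**Commutativity.** Write the monodromy based at $s$ as $\Delta(\mu)+\hat t(s,\mu)$. The arcs contribute $-\mu\int t\cdot\delta Y'\,ds$ to $\delta\Delta(\mu)$.

At a chord, the monodromy is $\mathcal RK$ before it and $K\mathcal R$ after it, where $\mathcal R$ is the product of the remaining factors. The chord contributes $\frac\mu2\mathrm{tr}(\mathcal R\,\delta\hat p)$. The mean of the two values of $\hat t$ differs from the traceless part of $\mathcal R$ by a multiple of $\hat p$, and $p\cdot\delta p=0$. So the formula for the arcs also holds on the chords, with $t$ interpolated linearly.

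By Eq. (A2), $\Delta(\mu)$ generates $\xi=\frac T2\mu\,t$. If $\phi$ is the flow parameter, then

$$\partial_\phi\hat Y'=\frac T2\mu^2[\hat Y',\hat t\,],\qquad \partial_\phi\hat p=\frac T2\mu^2[\hat p,\mathcal R]. \tag{A3}$$

These are infinitesimal Lorentz transformations, so the null and mass-shell constraints are preserved. Put

$$V(s,\lambda)=\frac T2\,\frac{\lambda\mu^2}{\mu-\lambda}\,\hat t(s,\mu).$$

Direct substitution in Eq. (A3) gives

$$\lambda\,\partial_\phi\hat Y'=V'+[V,\lambda\hat Y'],\qquad \partial_\phi K(\lambda)=V_{\rm after}K(\lambda)-K(\lambda)V_{\rm before}. \tag{A4}$$

Hence $\partial_\phi\mathcal T(s,\lambda)=[V,\mathcal T]$, and $\{\Delta(\lambda),\Delta(\mu)\}=0$.

**Periodicity.** If $C_k$ does not reach $x=0$, it is a bounded gap in the $\mu$ plane. Surround it by a thin counterclockwise loop $\Gamma$, symmetric about the real axis and crossing it in the adjacent bands. Continue $\theta$ to the lower half-plane by reflection. Near $\Gamma$ it is analytic, with $\sin\theta\ne0$. Equation (6) becomes

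$$F\equiv\mathrm{sgn}(k)\,I_k=-\frac1{2\pi iT}\oint_\Gamma\theta\,\frac{d\mu}{\mu^3}.$$

Let $N=t/(\sqrt D\sin\theta)$, so that $\hat N^2=-1$. Since $\delta\theta=-\delta\Delta/(\sqrt D\sin\theta)$, the flow of $F$ satisfies Eq. (A4) with

$$\xi=\frac1{4\pi i}\oint_\Gamma N\,\frac{d\mu}{\mu^2},\qquad V=\frac1{4\pi i}\oint_\Gamma\hat N(s,\mu)\left(\frac1{\mu-\lambda}-\frac1\mu\right)d\mu . \tag{A5}$$

The flow conserves $P$ and $\Delta$, and the norms of $\mathcal T$ and $\mathcal R$ are at most $e^{2|\mu|P^0}$. The Lorentz generators acting on $Y'$ and $p_i$ are therefore uniformly bounded, and the flow exists for all $\phi$.

Equation (A5) defines two analytic functions of $\lambda$, namely $V_{\rm in}$ inside $\Gamma$ and $V_{\rm out}$ outside it. Both continue to a neighborhood of $\Gamma$, where $V_{\rm in}-V_{\rm out}=\hat N/2$. At fixed $s$, solve $\partial_\phi U=VU$ with $U=1$ at $\phi=0$ for each of them. Since $\hat N(\phi)=U_{\rm out}\hat N(0)U_{\rm out}^{-1}$, we obtain

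$$U_{\rm in}=U_{\rm out}\,e^{\phi\hat N(0)/2}$$

near $\Gamma$. At $\phi=2\pi$ this says $U_{\rm in}=-U_{\rm out}$. So $U_{\rm out}$ extends to an entire function of $\lambda$. It is bounded at infinity and equals 1 at $\lambda=0$, hence it equals 1 identically.

Because $V=0$ and $\partial_\lambda V=\hat\xi$ at $\lambda=0$, we have $\hat Y(\phi)-\hat Y(0)=\partial_\lambda U_{\rm out}|_{\lambda=0}$. The contour therefore returns to itself at $\phi=2\pi$.

**Value of the action.** Differentiate $\Delta/\sqrt D$ with respect to $\mu$, using $K/\sqrt{\det K}=\exp[\hat p\arctan(m\mu)/m]$. This gives

$$\int Y'\cdot N\,ds=\theta'(\mu)+\sum_i\frac{m_i^2\mu^2}{1+m_i^2\mu^2}\,p_i\cdot N ,$$

where $p_i\cdot N$ is evaluated on the $i$th chord. Write $V_{\rm out}=\hat v$. Then Eq. (A5) yields

$$\int Y'\cdot\xi\,ds=-TF+\sum_i m_i\,\mathrm{Im}\,[\,p_i\cdot v(i/m_i)\,], \tag{A6}$$

where a massless end contributes nothing.

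Each term of the sum is a total derivative. At $\lambda=i/m$ the matrix $K$ has rank one. By Eq. (A4), its range is spanned by $\chi(\phi)=U_{\rm out}(\phi,i/m)\chi(0)$, with $U_{\rm out}$ taken after the chord. In the rest frame of $p$ we have $\chi\propto(0,1)^{\mathsf T}$, and so

$$\partial_\phi\log|q(\chi)|=\frac2m\,\mathrm{Im}\,[\,p\cdot v(i/m)\,].$$

Since $\chi(2\pi)=\chi(0)$, these terms integrate to zero over a period. The same is true of $P\cdot dB_1$. Equations (A1) and (A6) then give $\oint\Theta=2\pi F$. For $k<0$ the flow of $I_k$ runs in the opposite direction, so in both cases $\oint p\,dq=2\pi I_k$. ∎
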